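\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PSL}{PSL}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\GG{\mathcal{G}}
\def\KK{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\SS{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title[Kirchberg algebras and connected Lie groups]{Actions of connected Lie groups, and crossed product models of Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
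We determine which connected Lie groups $G$ admit a crossed product $C_0(X)\rtimes G$ that is a Kirchberg algebra. They are the groups of exponential growth, and each of them realises every stable UCT Kirchberg algebra by a free minimal action. Some such action has compact $X$ exactly when $G$ is non-amenable or non-unimodular. For the $ax+b$ group and for $\PSL_2(\R)$, we show that compact spaces yield precisely the stable UCT Kirchberg algebras whose $K_0$-group has $\Z$ as a direct summand.
\end{abstract}

\maketitle

\section{Introduction}

\renewcommand*{\thethm}{\Alph{thm}}

Crossed products of commutative $C^*$-algebras are among the oldest sources of simple $C^*$-algebras. Now that large classes of simple $C^*$-algebras have been classified, one can ask exactly which of them these crossed products produce. For discrete groups and compact spaces this is \cite[Problem~XLV]{STW}. In the purely infinite case the algebras in question are the Kirchberg algebras (simple, separable, nuclear and purely infinite) satisfying the Universal Coefficient Theorem (UCT), which were classified by Kirchberg and Phillips \cite{Kirchberg, Phillips}.

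Much is known for discrete groups. Boundary actions gave many early examples \cite{AD, LS}. Every countable exact non-amenable group acts on the Cantor set with a Kirchberg crossed product \cite{RS}, and there is a counterpart for non-compact spaces which allows many amenable groups \cite{KMR}. Wu \cite{Wu} obtained every stable UCT Kirchberg algebra from an action on the boundary of a directed tree, with an acting group that depends on the algebra. Recently Curda, Hua and Slutsky \cite{CHS} obtained $\OO_\infty$ from an action on the Hilbert cube.

In this paper we consider the problem for connected Lie groups. Here the classification results that we know of concern flows \cite{HSWW} and groups of polynomial growth \cite{EFR}, and lead to stably finite algebras. Purely infinite examples go back to the Anosov foliation of the unit tangent bundle of a closed hyperbolic surface, whose leaves are the orbits of the $ax+b$ group (see \cite{ConnesBook, AD, LS}). Further examples can be induced from discrete subgroups. That method has limited reach: for instance, all discrete subgroups of the $ax+b$ group are cyclic. As far as we know, it has not been determined which connected groups produce Kirchberg algebras, or which algebras a given group produces.

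Our first theorem answers both questions in the UCT class.

\begin{thm}[Theorem~\ref{thm:noncompact}]\label{thm:A}
For a connected Lie group $G$, the following are equivalent.
\begin{enumerate}[(1)]
\item $G$ has exponential growth.
\item $C_0(X)\rtimes G$ is a Kirchberg algebra for some $G$-space $X$.
\item Every stable UCT Kirchberg algebra is isomorphic to $C_0(X)\rtimes G$ for some free minimal $G$-space $X$.
\end{enumerate}
\end{thm}

After recalling some background in Section~\ref{sec:background}, we prove this in two steps. In Section~\ref{sec:blowup} we change the $K$-theory of a crossed product by replacing each point of one orbit with a continuum. In Section~\ref{sec:tree} we apply this to a free group acting on the boundary of its directed Cayley tree, and transfer the result to $G$. The free group need not embed in $G$, and its image need not be discrete. Since the tree is directed, we only have to control the words $uv^{-1}$ with $u$ and $v$ positive, and one expanding eigenvalue of the adjoint representation is enough for that.

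Blowing up an orbit is an idea of Denjoy. Deeley, Putnam and Strung \cite{DPS} used a construction of this kind to remove the top cohomology class of a sphere from a minimal system, and Lemma~\ref{lem:denjoy} follows their idea.

In Section~\ref{sec:compact} we turn to compact spaces. An amenable discrete group acting on a compact space never has a purely infinite crossed product. For connected groups the dividing line is different.

\begin{thm}[Theorem~\ref{thm:compact existence}]
A connected Lie group $G$ acts on a compact metrisable space with a Kirchberg crossed product if and only if $G$ is non-amenable or non-unimodular. In that case the action can be chosen to be free and minimal, with a crossed product satisfying the UCT.
\end{thm}

Compactness can also restrict the $K$-theory. We find the exact restriction for the two smallest examples. Write $P=\{x\mapsto ax+b: a>0,\ b\in\R\}$.

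\begin{thm}[Theorem~\ref{thm:compact range}]
Let $G$ be $P$ or $\PSL_2(\R)$. A stable UCT Kirchberg algebra $A$ is isomorphic to $C(X)\rtimes G$ for some compact $G$-space $X$ if and only if $\Z$ is a direct summand of $K_0(A)$.
\end{thm}

Thus $\OO_\infty\otimes\KK$ is the crossed product of a compact space by a two-dimensional solvable group, while $\OO_2\otimes\KK$ needs a non-compact space. We do not determine the range over compact spaces for other groups.

\renewcommand*{\thethm}{\arabic{thm}}
\numberwithin{thm}{section}

\section{Background}\label{sec:background}

This section lists the results that we quote. Throughout, \emph{spaces} are non-empty, second countable, locally compact and Hausdorff, and actions are continuous. Crossed products are full; a simple one agrees with the reduced crossed product. We write $K^*(X)=K_*(C_0(X))$, and $\widetilde K^*(W)$ for the reduced $K$-theory of a compact space $W$.

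\subsection{Kirchberg algebras}\label{subsec:kirchberg}

The class of UCT Kirchberg algebras is closed under Morita equivalence of separable $C^*$-algebras. A non-unital Kirchberg algebra is stable \cite{Zhang}, and two stable UCT Kirchberg algebras with isomorphic $K$-groups are isomorphic \cite{Kirchberg, Phillips}. A crossed product by a non-discrete group is never unital, because the regular representation of such a group is not norm continuous. Together these facts give the following.

\begin{lemma}\label{lem:recognise}
Let $G$ be a non-discrete Lie group, let $X$ be a $G$-space, and let $A$ be a stable UCT Kirchberg algebra. If $C_0(X)\rtimes G$ is Morita equivalent to a UCT Kirchberg algebra with the same $K$-groups as $A$, then $C_0(X)\rtimes G\cong A$.
\end{lemma}

\begin{defin}
An action of a countable group $\Gamma$ on a space $Z$ is a \emph{Kirchberg action} if it is amenable, minimal and topologically free, and $C_0(Z)\rtimes\Gamma$ is purely infinite.
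\end{defin}

The crossed product of a Kirchberg action is simple \cite{AS}, is nuclear \cite{ADR}, and satisfies the UCT \cite{Tu}.

\subsection{Morita equivalence and $K$-theory}

We use Green's symmetric imprimitivity theorem.

\begin{thm}[{\cite[Corollary~4.11]{Williams}}]\label{thm:green}
Suppose that locally compact groups $\Gamma$ and $G$ have commuting, free and proper actions on a space $E$. Then $C_0(\Gamma\backslash E)\rtimes G$ and $C_0(E/G)\rtimes\Gamma$ are Morita equivalent.
\end{thm}

The resulting isomorphism in $K$-theory is natural for proper equivariant maps of $E$ (see \cite{aHKRW}). We also need the following form of the Baum--Connes conjecture. It applies to free groups and to discrete subgroups of $\PSL_2(\R)$.

\begin{thm}[{\cite{HK}, \cite[Theorem~9.3]{MN}}]\label{thm:goingdown}
Let $\Gamma$ be a countable group with the Haagerup property, and let $B\to B'$ be an equivariant $*$-homomorphism of separable $\Gamma$-$C^*$-algebras. If $K_*(B\rtimes H)\to K_*(B'\rtimes H)$ is an isomorphism for every finite subgroup $H\leq\Gamma$, then so is $K_*(B\rtimes\Gamma)\to K_*(B'\rtimes\Gamma)$.
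\end{thm}

\begin{lemma}\label{lem:continuum}
For any countable abelian groups $G_0,G_1$ there is a compact connected space $W$ with $\widetilde K^i(W)\cong G_i$ for $i=0,1$.
\end{lemma}

\begin{proof}
By \cite[Corollary~23.10.3]{Blackadar} there is a space $U$ with $K^i(U)\cong G_i$. Take the one-point compactification of $\R^2\times U$.
\end{proof}

\subsection{Growth and traces}

A connected Lie group $G$ has polynomial growth if all eigenvalues of all $\Ad(g)$, $g\in G$, have modulus one, and it has exponential growth otherwise \cite{Guivarch, Jenkins}. Groups of polynomial growth are unimodular.

\begin{lemma}\label{lem:trace}
If a unimodular group $G$ preserves a non-zero Radon measure $\mu$ on $X$, then $C_0(X)\rtimes G$ is not a Kirchberg algebra.
\end{lemma}

\begin{proof}
Under these hypotheses the dual weight of $\mu$ on $L^\infty(X,\mu)\rtimes G$ is a trace. It pulls back to a lower semicontinuous trace $\tau$ on $C_0(X)\rtimes G$ with
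\[
\tau(f^*f)=\int_G\int_X|f(g,x)|^2\,d\mu(x)\,dg,\qquad f\in C_c(G\times X).
\]
So $\tau$ is non-zero and densely defined. A purely infinite simple $C^*$-algebra has no such trace.
\end{proof}

\section{Blowing up an orbit}\label{sec:blowup}

In this section $\Gamma$ is a countable group. In Section~\ref{subsec:irreducible} we describe a class of extensions that preserves Kirchberg actions, and in Section~\ref{subsec:construction} we construct such extensions with prescribed relative $K$-theory.

\subsection{Irreducible extensions}\label{subsec:irreducible}

\begin{defin}
An \emph{irreducible extension} is a proper equivariant surjection $\pi\colon Y\to Z$ of $\Gamma$-spaces such that every non-empty open subset of $Y$ contains $\pi^{-1}(U)$ for some non-empty open $U\subseteq Z$.
\end{defin}

Proper maps are closed. So the last condition holds whenever the points $y$ with $\pi^{-1}(\pi(y))=\{y\}$ are dense in $Y$: for an open set $V\subseteq Y$, take $U=Z\setminus\pi(Y\setminus V)$.

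\begin{lemma}\label{lem:irreducible}
An irreducible extension $\pi\colon Y\to Z$ of a Kirchberg action is a Kirchberg action.
\end{lemma}

\begin{proof}
Amenability passes to extensions. A non-empty open invariant subset of $Y$ contains $\pi^{-1}(\Gamma U)=Y$ for a suitable $U$, so the action is minimal. If $\gamma$ fixes a non-empty open subset of $Y$ pointwise, then it fixes a non-empty open subset of $Z$ pointwise, so $\gamma=1$. Thus $A=C_0(Y)\rtimes\Gamma$ is simple, and it contains $B=C_0(Z)\rtimes\Gamma$.

Let $a\in A$ be positive and non-zero. By topological freeness and minimality, there is a non-zero positive $h\in C_0(Y)$ that is Cuntz subequivalent to $a$ \cite[Lemma~3.2]{RS}. By irreducibility there is a non-zero positive $h'\in C_0(Z)$ with $h'\circ\pi\leq h$. Since $B$ is purely infinite and simple, $\overline{h'Bh'}$ contains an infinite projection $p$. Then $p\precsim a$, so $p$ is equivalent to a projection in $\overline{aAa}$. Hence $A$ is purely infinite.
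\end{proof}

\subsection{The construction}\label{subsec:construction}

\begin{construction}\label{con:blowup}
Let $\Gamma\curvearrowright Z$ be a Kirchberg action, and let $W$ be a compact connected space. Embed $W$ in the Hilbert cube $Q$, regarded as a compact convex subset of $\ell^2$, and fix a compatible metric $d$ on $Z$.

The space $Z$ has no isolated points, since otherwise it would be a single free discrete orbit, and the crossed product would be the compact operators. By Baire's theorem there is $z_0\in Z$ with trivial stabiliser, and $Z\setminus\Gamma z_0$ is dense. For $n\geq1$ choose $z_n\in Z\setminus\Gamma z_0$ such that $d_n=d(z_n,z_0)$ decreases strictly to $0$. Choose a sequence $(w_n)$ in $W$ each of whose tails is dense in $W$.

The open $1/n$-neighbourhood of $W$ in $Q$ is path connected. So there is a continuous map $r\colon(0,\infty)\to Q$ with $r(d_n)=w_n$ and $\dist(r(t),W)\to0$ as $t\to0$. Define $f\colon Z\setminus\{z_0\}\to Q$ by $f(z)=r(d(z,z_0))$, and put
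\begin{align*}
\widehat Y&=\{(z,c)\in Z\times Q^\Gamma: c_\gamma=f(\gamma^{-1}z)\text{ whenever }z\neq\gamma z_0\},\\
Y&=\{(z,c)\in\widehat Y: c_\gamma\in W\text{ whenever }z=\gamma z_0\}.
\end{align*}
The set $\widehat Y$ is closed in $Z\times Q^\Gamma$. Both sets are invariant under the action $\gamma(z,c)=(\gamma z,(c_{\gamma^{-1}\delta})_\delta)$. Over a point of $Z\setminus\Gamma z_0$ each has a single point. Over a point of $\Gamma z_0$ their fibres are copies of $Q$ and $W$ respectively.
\end{construction}

\begin{lemma}\label{lem:topology}
The set $Y$ is closed in $\widehat Y$, its complement is equivariantly homeomorphic to $\Gamma\times(Q\setminus W)$, and the projection $\pi\colon Y\to Z$ is an irreducible extension.
\end{lemma}

\begin{proof}
The complement is the disjoint union of the translates of
\[
O=\{(z_0,c)\in\widehat Y:c_1\notin W\}\cong Q\setminus W.
\]
Take $(z_0,c)\in O$, and put $2\varepsilon=\dist(c_1,W)$. We have $\dist(f(z),W)<\varepsilon$ for all $z\neq z_0$ close to $z_0$. Hence every point of $\widehat Y$ sufficiently close to $(z_0,c)$ lies over $z_0$, and belongs to $O$. So $O$ is open, which proves the first two claims. It follows that $\pi$ is a proper surjection.

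Now let $(z_0,c)\in Y$, and choose a subsequence with $w_{n_j}\to c_1$. For $\gamma\neq1$ the map $z\mapsto f(\gamma^{-1}z)$ is continuous at $z_0$. Therefore the points of $Y$ over $z_{n_j}$ converge to $(z_0,c)$. By equivariance, the points over $Z\setminus\Gamma z_0$ are dense in $Y$. So $\pi$ is irreducible.
\end{proof}

\begin{prop}\label{prop:blowup}
Suppose that $\Gamma$ has the Haagerup property. Let $\Gamma\curvearrowright Z$ be a Kirchberg action, and let $W$ be a compact connected space. There is an irreducible extension $Y\to Z$, which is again a Kirchberg action, with a six-term exact sequence
\[
\cdots\to K_i(C_0(Z)\rtimes\Gamma)\to K_i(C_0(Y)\rtimes\Gamma)\to\widetilde K^i(W)\to K_{i+1}(C_0(Z)\rtimes\Gamma)\to\cdots
\]
in which the first map is induced by the extension.
\end{prop}

\begin{proof}
Take $Y$ from Construction~\ref{con:blowup}. It is a Kirchberg action by Lemmas~\ref{lem:irreducible} and~\ref{lem:topology}.

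We claim that $C_0(Z)\rtimes\Gamma\to C_0(\widehat Y)\rtimes\Gamma$ is an isomorphism in $K$-theory. Let $H\leq\Gamma$ be finite. For a finite set $E\subseteq\Gamma$ with $HE=E$, let $\widehat Y_E$ be the image of $\widehat Y$ in $Z\times Q^E$. The proper $H$-map $\widehat Y_E\to Z$ is a homeomorphism over $Z\setminus Ez_0$. Over the finite free $H$-set $Ez_0$ its fibres are copies of the contractible space $Q$. By the five lemma, it is an isomorphism in $H$-equivariant $K$-theory. The algebra $C_0(\widehat Y)$ is the inductive limit of the $C_0(\widehat Y_E)$, so the same is true of $\widehat Y\to Z$. The claim follows from Theorem~\ref{thm:goingdown}.

Lemma~\ref{lem:topology} gives an exact sequence
\[
0\to C_0(Q\setminus W)\otimes\KK(\ell^2\Gamma)\to C_0(\widehat Y)\rtimes\Gamma\to C_0(Y)\rtimes\Gamma\to0.
\]
Since $Q$ is contractible, $K^{i+1}(Q\setminus W)\cong\widetilde K^i(W)$. The associated six-term sequence is therefore the one in the statement.
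\end{proof}

\section{Groups of exponential growth}\label{sec:tree}

The aim of this section is the following result.

\begin{thm}\label{thm:noncompact}
For a connected Lie group $G$, the following are equivalent.
\begin{enumerate}[(1)]
\item $G$ has exponential growth.
\item $C_0(X)\rtimes G$ is a Kirchberg algebra for some $G$-space $X$.
\item Every stable UCT Kirchberg algebra is isomorphic to $C_0(X)\rtimes G$ for some free minimal $G$-space $X$.
\end{enumerate}
\end{thm}

We start in Section~\ref{subsec:base} with a free Kirchberg action of a free group whose $K$-theory vanishes. In Section~\ref{subsec:proper} we find the homomorphism that transfers it to $G$. Section~\ref{subsec:proofA} deals with polynomial growth and finishes the proof.

\subsection{The directed Cayley tree}\label{subsec:base}

Let $F$ be the free group on $a$ and $b$. We call a word \emph{positive} if it does not involve $a^{-1}$ or $b^{-1}$; the empty word is allowed. The generators orient the Cayley tree $T$ of $F$. The boundary $\partial T$ of this directed tree consists of the right-infinite reduced words that are eventually positive.

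The group $F$ acts on $\partial T$ by concatenation and reduction. The set $\Omega=\{a,b\}^{\N}$, with the product topology, is a compact open subset whose translates cover $\partial T$. For $\gamma\in F$ and $\omega\in\Omega$ we have
\begin{equation}\label{eq:return}
\gamma\omega\in\Omega\iff\gamma=uv^{-1}\text{ with $u,v$ positive and $v$ a prefix of $\omega$}.
\end{equation}
So the restriction of $F\ltimes\partial T$ to $\Omega$ is the Cuntz groupoid, whose $C^*$-algebra is $\OO_2$. In particular the action is amenable. This is the simplest case of the Morita equivalences in \cite{KP} and \cite{Wu}.

To remove the isotropy we take a product with a minimal homeomorphism, a device also used in \cite{ES}. Fix an irrational number $\theta$, and let both $a$ and $b$ act on $\T$ as multiplication by $e^{2\pi i\theta}$.

\begin{lemma}\label{lem:base}
The diagonal action of $F$ on $Z=\partial T\times\T$ is a free Kirchberg action, and $K_*(C_0(Z)\rtimes F)=0$.
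\end{lemma}

\begin{proof}
The action is amenable because $\partial T$ is a factor of it. Every orbit meets $\Omega\times\T$. If $\gamma$ fixes a point $(\omega,z)$ of this set, write $\gamma=uv^{-1}$ as in \eqref{eq:return}. Since $\gamma$ fixes $z$, the words $u$ and $v$ have the same length. Both are prefixes of $\omega$, so $\gamma=1$. Hence the action is free.

The full corner of $C_0(Z)\rtimes F$ cut down by $\Omega\times\T$ is generated by Cuntz isometries $s_a,s_b$ and the coordinate function $z$ of $\T$. They satisfy $zs_xz^*=e^{2\pi i\theta}s_x$ for $x=a,b$. So the corner is a non-zero quotient of $\OO_2\rtimes_\alpha\Z$, where $\alpha$ is the gauge automorphism with parameter $e^{2\pi i\theta}$. All non-zero powers of $\alpha$ are outer \cite{ETW}, so $\OO_2\rtimes_\alpha\Z$ is simple and purely infinite \cite{KK}. It is therefore isomorphic to the corner. Its $K$-theory vanishes by the Pimsner--Voiculescu sequence. Finally, simplicity of the crossed product forces the action to be minimal.
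\end{proof}

\subsection{A proper action}\label{subsec:proper}

\begin{prop}\label{prop:proper}
Let $G$ be a connected Lie group of exponential growth. There is a homomorphism $\rho\colon F\to G$ such that the action $\gamma(\omega,h)=(\gamma\omega,\rho(\gamma)h)$ of $F$ on $\partial T\times G$ is proper.
\end{prop}

\begin{proof}
Choose $g\in G$ such that $\Ad(g)$ has an eigenvalue of modulus greater than one. Let $\mathfrak n$ be the real subspace of the Lie algebra $\mathfrak g$ whose complexification is the sum of the generalised eigenspaces $\mathfrak g_\lambda$ of $\Ad(g)$ with $|\lambda|>1$. Since $[\mathfrak g_\lambda,\mathfrak g_\mu]\subseteq\mathfrak g_{\lambda\mu}$, the space $\mathfrak n$ is a subalgebra, and $\ad t$ is nilpotent on $\mathfrak g$ for every $t\in\mathfrak n$. As $G$ is connected, $\Ad(g)$ fixes the centre of $\mathfrak g$ pointwise. Hence $\ad$ is injective on $\mathfrak n$.

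The centre of the nilpotent Lie algebra $\mathfrak n$ is non-zero and $\Ad(g)$-invariant. Let $V$ be a minimal non-zero invariant subspace of it, so that $\dim V\leq2$. For a suitable Euclidean norm, $L=\Ad(g)|_V$ multiplies all lengths by a constant $r>1$. Replacing $g$ by a power, we may assume that $r\geq3$. Fix a unit vector $\xi\in V$, and define
\[
\rho(a)=g,\qquad\rho(b)=\exp(\xi)g.
\]

Write $D=\{uv^{-1}:u,v\text{ positive}\}$. We claim that $D\cap\rho^{-1}(C)$ is finite for every compact $C\subseteq G$. Put $\epsilon(a)=0$ and $\epsilon(b)=1$. Since $V$ is abelian, a positive word $u=u_1\cdots u_n$ satisfies
\[
\rho(u)=\exp(t_u)g^n,\qquad\text{where }t_u=\sum_{i=1}^n\epsilon(u_i)L^{i-1}\xi.
\]
Let $uv^{-1}$ be a reduced word in $D\cap\rho^{-1}(C)$, with $u$ of length $n$ and $v$ of length $m$. Then
\[
\rho(uv^{-1})=\exp(t)g^{n-m},\qquad\text{where }t=t_u-L^{n-m}t_v.
\]
The adjoint action of this element on $V$ is $L^{n-m}$, so $|n-m|$ is bounded in terms of $C$. Hence $\Ad(\exp t)=e^{\ad t}$ is bounded in terms of $C$. The logarithm is a polynomial on unipotent matrices and $\ad$ is injective on $V$, so $\|t\|$ is bounded as well.

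If $n,m\geq1$, then the last letters of $u$ and $v$ differ. Thus $t=\sum_{j\geq0}\delta_jL^{n-1-j}\xi$, where the sum is finite, $\delta_j\in\{0,\pm1\}$ and $\delta_0\neq0$. This gives
\[
\|t\|\geq r^{n-1}\Big(1-\sum_{j\geq1}r^{-j}\Big)\geq\tfrac12r^{n-1}.
\]
So $n$ and $m$ are bounded. If $n=0$ or $m=0$, this already follows from the bound on $|n-m|$. The claim is proved.

Any compact subset of $\partial T\times G$ lies in a set $\big(\bigcup_{i=1}^k\gamma_i\Omega\big)\times C$ with $C$ compact. If this set meets its translate by $\gamma$, then $\rho(\gamma)\in CC^{-1}$, and by \eqref{eq:return} we have $\gamma_i^{-1}\gamma\gamma_j\in D$ for some $i,j$. By the claim there are only finitely many such $\gamma$.
\end{proof}

\subsection{Proof of the theorem}\label{subsec:proofA}

The next lemma is the usual growth argument for the existence of invariant measures; see \cite{KMR} for the discrete theory.

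\begin{lemma}\label{lem:measure}
A minimal action of a connected Lie group $G$ of polynomial growth on a space $X$ preserves a non-zero Radon measure.
\end{lemma}

\begin{proof}
Fix a compact symmetric neighbourhood $B$ of $1\in G$, a point $x\in X$, and $f\in C_c(X)_+$ with $f(x)>0$. Put
\[
m_n(\varphi)=\int_{B^n}\varphi(hx)\,dh,\qquad a_n=m_n(f).
\]
The sequence $(a_n)$ is positive, non-decreasing and polynomially bounded. So for each $j\geq1$ there is $n_j>j$ with $a_{n_j+j}\leq(1+1/j)a_{n_j-j}$.

Let $\varphi\in C_c(X)$. By minimality, $|\varphi|\leq\sum_{i=1}^Nf(s_i\,\cdot\,)$ for some $N$, some $k$ and some $s_i\in B^k$, with repetitions allowed. Hence $|m_n(\varphi)|\leq Na_{n+k}$. For $s\in B^l$ and large $n$ we also have
\[
|m_n(\varphi(s\,\cdot\,))-m_n(\varphi)|\leq\int_{B^{n+l}\setminus B^{n-l}}|\varphi(hx)|\,dh\leq N(a_{n+k+l}-a_{n-k-l}).
\]
It follows that the pointwise limit of $m_{n_j}/a_{n_j}$ along a free ultrafilter is a positive invariant functional on $C_c(X)$. It takes the value $1$ at $f$.
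\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncompact}]
Clearly (3) implies (2). If (2) holds, then the action is minimal because its crossed product is simple. Lemmas~\ref{lem:measure} and~\ref{lem:trace} then rule out polynomial growth, which gives (1).

Assume (1), and let $A$ be a stable UCT Kirchberg algebra. By Lemma~\ref{lem:continuum}, choose a compact connected space $W$ with $\widetilde K^*(W)\cong K_*(A)$. Apply Proposition~\ref{prop:blowup} to $W$ and the action of Lemma~\ref{lem:base}. This yields a free Kirchberg action $F\curvearrowright Y$ which factors onto $\partial T$ and satisfies $K_*(C_0(Y)\rtimes F)\cong K_*(A)$.

Let $\rho$ be as in Proposition~\ref{prop:proper}. The diagonal action of $F$ on $Y\times G$ is free. It is proper, since $Y\times G$ maps equivariantly to $\partial T\times G$. It commutes with the free and proper action of $G$ by right translation. Put $X=F\backslash(Y\times G)$. The action of $G$ on $X$ is free and minimal because the action of $F$ on $Y$ is. By Theorem~\ref{thm:green}, $C_0(X)\rtimes G$ is Morita equivalent to $C_0(Y)\rtimes F$. Lemma~\ref{lem:recognise} now gives $C_0(X)\rtimes G\cong A$.
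\end{proof}

\section{Actions on compact spaces}\label{sec:compact}

In this last section the space acted upon is compact. We characterise the groups that occur in Section~\ref{subsec:existence}, and we compute the range for $P$ and $\PSL_2(\R)$ in Section~\ref{subsec:range}.

\subsection{Existence}\label{subsec:existence}

\begin{thm}\label{thm:compact existence}
Let $G$ be a connected Lie group. There is a compact $G$-space $X$ such that $C(X)\rtimes G$ is a Kirchberg algebra if and only if $G$ is non-amenable or non-unimodular. In that case the action can be chosen to be free and minimal, with $C(X)\rtimes G$ satisfying the UCT.
\end{thm}

We adapt the method of R\o rdam and Sierakowski \cite{RS}, with a net in $G$ in place of a discrete group. Give $G$ a left invariant Riemannian distance $d$, and let $\Lambda\subseteq G$ be a maximal $1$-separated subset. Then $\Lambda$ is a countable metric space of bounded geometry. A \emph{partial translation} is a bijection between subsets of $\Lambda$ that moves points a bounded distance; we identify it with its graph in $\Lambda\times\Lambda$. A set $E\subseteq\Lambda$ is \emph{relatively dense} if $\dist(\,\cdot\,,E)$ is bounded on $\Lambda$. We use two facts from coarse geometry.

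\begin{enumerate}[(F1)]
\item The space $\Lambda$ has finite asymptotic dimension \cite{CG}, and hence property~A \cite{HR}. So there are positive definite kernels $k_n$ on $\Lambda\times\Lambda$, each equal to $1$ on the diagonal and supported in some set $\{d\leq R_n\}$, which converge to $1$ uniformly on every set $\{d\leq R\}$.

\item If $G$ is non-amenable or non-unimodular, then no relatively dense set $E\subseteq\Lambda$ is amenable as a metric space \cite[Section~4.F]{CdlH}. Hence each such $E$ is the domain of two partial translations with disjoint ranges in $E$ \cite{CGH}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:compact existence}]
If $G$ is amenable and unimodular, then every compact $G$-space has an invariant probability measure, and Lemma~\ref{lem:trace} applies. So suppose that $G$ is non-amenable or non-unimodular. Define $c\colon\Lambda\times\Lambda\to G$ by $c(\lambda,\mu)=\lambda^{-1}\mu$.

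There is a countable set $\SS$ of partial translations with the following properties.
\begin{enumerate}[(a)]
\item $\SS$ contains the identity and all singletons, and is closed under composition, inversion, intersection and set difference.
\item For each $R\in\N$, the set $\{d\leq R\}$ is a finite union of members of $\SS$.
\item Each $s\in\SS$ without fixed points is a finite union of members of $\SS$ whose domain and range are disjoint.
\item If $E$ is relatively dense and $\mathrm{id}_E\in\SS$, then $\SS$ contains two partial translations for $E$ as in (F2).
\item For $s\in\SS$ and $m,n\geq1$, there is a finite partition of $s$ into members of $\SS$ on each of which $c$ and $k_n$ vary by at most $1/m$.
\end{enumerate}
Indeed, partial translations as in (b) exist by bounded geometry. Those in (c) exist because a graph of degree at most two can be coloured with three colours. Those in (e) exist because $c(s)$ and $k_n(s)$ are relatively compact. Each requirement enlarges a countable set by countably many elements, so we obtain $\SS$ by repeating these enlargements countably often.

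Let $\GG$ be the spectrum of the $C^*$-subalgebra of $\ell^\infty(\Lambda\times\Lambda)$ generated by the indicator functions of members of $\SS$. As in \cite[Section~3]{STY}, the pair groupoid structure of the dense subset $\Lambda\times\Lambda$ extends to $\GG$. This makes $\GG$ a second countable Hausdorff \'etale groupoid with compact unit space, and the closures $\overline s$, $s\in\SS$, form a basis of compact open bisections. By (c), $\GG$ is principal. By (e) and (b), the $k_n$ extend to compactly supported continuous positive definite functions on $\GG$ which converge to $1$ uniformly on compact sets. Hence $\GG$ is amenable \cite{ADR}. Likewise $c$ extends to a continuous cocycle $c\colon\GG\to G$, which is a proper map by (b).

Let $Z$ be a minimal non-empty closed invariant set of units. We show that $C^*(\GG|_Z)$ is purely infinite. A non-empty clopen set $U\subseteq Z$ has the form $\overline E\cap Z$ with $\mathrm{id}_E\in\SS$. By minimality there are $s_1,\dots,s_k\in\SS$ such that the closure of $V=\bigcup_is_i(E)$ contains $Z$. The set $E'=E\cup(\Lambda\setminus V)$ is relatively dense, satisfies $\mathrm{id}_{E'}\in\SS$, and has $\overline{E'}\cap Z=U$. So (d) shows that $1_U$ is a properly infinite projection in $C^*(\GG|_Z)$. As $\GG|_Z$ is minimal, principal and amenable, it follows from \cite[Theorem~4.1]{BCS} and \cite{Tu} that $C^*(\GG|_Z)$ is a UCT Kirchberg algebra.

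Let $\GG|_Z$ act on $Z\times G$ by $\gamma(s(\gamma),h)=(r(\gamma),c(\gamma)h)$, where $r$ and $s$ now denote range and source. This action is free since $\GG$ is principal, and proper since $c$ is proper. Let $X$ be the quotient, with $G$ acting by right translation. The action of $G$ on $X$ is free and minimal because $\GG|_Z$ is principal and minimal. The space $Z\times G$ is an equivalence between $\GG|_Z$ and the transformation groupoid of $X$. So $C(X)\rtimes G$ is Morita equivalent to $C^*(\GG|_Z)$ by \cite{MRW}, once we know that $X$ is compact.

To see this, let $(z,h)\in Z\times G$, and choose $\mu_j\in\Lambda$ converging to $z$. Choose $\lambda_j\in\Lambda$ with $d(\lambda_j,\mu_jh)\leq1$. Then $d(\lambda_j,\mu_j)\leq1+d(1,h)$, so a subsequence of $(\lambda_j,\mu_j)$ converges to some $\gamma\in\GG$. It has source $z$ and satisfies $d(1,c(\gamma)h)\leq1$. Thus $X$ is the image of the compact set $Z\times\{h:d(1,h)\leq1\}$.
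\end{proof}

\subsection{The $ax+b$ group and $\PSL_2(\R)$}\label{subsec:range}

\begin{thm}\label{thm:compact range}
Let $G$ be $P$ or $\PSL_2(\R)$. A stable UCT Kirchberg algebra $A$ is isomorphic to $C(X)\rtimes G$ for some compact $G$-space $X$ if and only if $\Z$ is a direct summand of $K_0(A)$.
\end{thm}

Since $P=\R\rtimes\R$, two applications of Connes' Thom isomorphism \cite{ConnesThom} give natural isomorphisms
\begin{equation}\label{eq:thom}
K_i(C(X)\rtimes P)\cong K^i(X)
\end{equation}
for every compact $P$-space $X$. We first find a suitable $P$-space with the $K$-theory of a point, and then blow up an orbit.

\begin{notation}
Write $S=\PSL_2(\R)$. We identify $P$ with the stabiliser of $\infty$ in $S$, and $S/P$ with the circle. Let $\Gamma\leq S$ be the $(2,3,7)$ triangle group. The action of $\Gamma$ on $S/P$ is a Kirchberg action \cite{AD, LS}, and $\Gamma\backslash S$ is the Brieskorn manifold $\Sigma(2,3,7)$, an integral homology $3$-sphere \cite{Milnor}.

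For a compact $\Gamma$-space $Y$ with an equivariant map $p\colon Y\to S/P$, put
\[
E(Y)=\{(y,h)\in Y\times S:p(y)=hP\},\qquad X(Y)=\Gamma\backslash E(Y).
\]
The bundle $S\to S/P$ is trivial, so $E(Y)\cong Y\times P$. The diagonal action of $\Gamma$ and the right action of $P$ on $E(Y)$ commute, and both are free and proper. The space $X(Y)$ is compact since $\Gamma$ is cocompact. By Theorem~\ref{thm:green}, $C(X(Y))\rtimes P$ is Morita equivalent to $C(Y)\rtimes\Gamma$. With \eqref{eq:thom}, this gives isomorphisms
\begin{equation}\label{eq:natural}
K_i(C(Y)\rtimes\Gamma)\cong K^i(X(Y))
\end{equation}
which are natural in $Y$.
\end{notation}

\begin{lemma}\label{lem:denjoy}
There is an irreducible extension $Y_1\to S/P$ with $K^0(X(Y_1))=\Z[1]$ and $K^1(X(Y_1))=0$.
\end{lemma}

\begin{proof}
Choose $z_0\in S/P$ with trivial stabiliser in $\Gamma$. Denjoy's construction gives an action of $\Gamma$ on a circle $C$, together with a monotone equivariant surjection $q\colon C\to S/P$. The fibre $q^{-1}(z_0)$ is a closed arc, with interior $I$ say, and the fibres over points outside $\Gamma z_0$ are singletons. Since $\Gamma z_0$ is dense, $Y_1=C\setminus\Gamma I$ is a Cantor set. All but countably many of its points lie in singleton fibres, so $Y_1\to S/P$ is an irreducible extension.

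The space $X(C)$ is a closed topological $3$-manifold, being the quotient of $C\times P$ by a free, proper and cocompact action. The fibres of $X(C)\to X(S/P)=\Gamma\backslash S$ are points and arcs. By the Vietoris--Begle theorem, $X(C)$ has the integral cohomology of $S^3$. In particular it is connected and orientable.

Now $X(C)\setminus X(Y_1)\cong I\times P\cong\R^3$, so extension by zero is an isomorphism $H^3_c(X(C)\setminus X(Y_1))\to H^3(X(C))$. The long exact sequence shows that $X(Y_1)$ has the integral \v Cech cohomology of a point. It has dimension at most three, so by the Atiyah--Hirzebruch spectral sequence it also has the $K$-theory of a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact range}]
Suppose that $A\cong C(X)\rtimes G$ with $X$ compact. If $G=P$, then $K_0(A)\cong K^0(X)$ by \eqref{eq:thom}. If $G=S$, then $K_0(A)\cong K^0_{\mathrm{PSO}(2)}(X)$ by Kasparov's theorem \cite{Kasparov}. In either case, the rank of a vector bundle at a fixed point $x$ of the underlying space defines a homomorphism from $K_0(A)$ onto $\Z$ (the point need not be fixed by the action). So $\Z$ is a direct summand.

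Conversely, suppose that $K_0(A)\cong\Z\oplus G_0$ and $K_1(A)\cong G_1$. Choose $W$ for $G_0,G_1$ as in Lemma~\ref{lem:continuum}. By Lemma~\ref{lem:irreducible}, the action of $\Gamma$ on the space $Y_1$ of Lemma~\ref{lem:denjoy} is a Kirchberg action. Let $Y_2\to Y_1$ be the extension given by Proposition~\ref{prop:blowup}. The space $Y_2$ is compact. Put $B_j=C(Y_j)\rtimes\Gamma$, so that $K_0(B_1)\cong\Z$ and $K_1(B_1)=0$ by \eqref{eq:natural}.

Under \eqref{eq:natural}, the map $K_0(B_1)\to K_0(B_2)$ becomes the pullback $\Z[1]\to K^0(X(Y_2))$. This is injective and is split by the rank at a point. The six-term sequence of Proposition~\ref{prop:blowup} therefore gives
\[
K_0(B_2)\cong\Z\oplus G_0\qquad\text{and}\qquad K_1(B_2)\cong G_1.
\]

For $G=P$ take $X=X(Y_2)$, and for $G=S$ take $X=\Gamma\backslash(Y_2\times S)$. In both cases $X$ is compact, and $C(X)\rtimes G$ is Morita equivalent to the UCT Kirchberg algebra $B_2$ by Theorem~\ref{thm:green}. Lemma~\ref{lem:recognise} gives $C(X)\rtimes G\cong A$.
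\end{proof}

\end{document}
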